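\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[left=2cm, right=2cm, top=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tW}{\widetilde{W}}

\title{On the characterizations of the $\cD$-condition: a short proof}
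\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buzano's $\cD$-condition is satisfied both by Ricci flows and by static manifolds of nonnegative Ricci curvature. Flaim and Hupp showed that it can be characterized through a Bochner inequality, a gradient estimate, a Wasserstein contraction, entropy convexity, and an Evolution Variational Inequality (EVI), for each of the costs $L_0$, $L_-$ and $L_+$. We give a short proof of all these equivalences which treats the three costs at once.

The contractions and the EVIs turn out to be special cases of a single inequality, which compares the transport costs along two parametrizations of time. It is proved by running the heat flow from finitely many moving Dirac masses and completing a square. The converse implications are tested on short-time classical solutions of the Hamilton--Jacobi equation. Kantorovich duality, the Hopf--Lax semigroup and the regularity theory of optimal transport are not used.
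\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Nonnegative Ricci curvature can be read off from the heat flow, or from the behavior of the entropy under optimal transport \cite{vRS05}, and there is a parallel theory for super Ricci flows \cite{MT10}. On a Ricci flow one can also move mass between different time slices, with Perelman's $L$ distance \cite{Per02} or one of its variants as cost. Topping \cite{Top09} and Lott \cite{Lot09} found contraction and convexity properties for these costs. Flaim and Hupp \cite{FH25} identified the curvature condition to which such properties are equivalent. The purpose of this note is to give a simpler proof of their result.

\subsection{The \texorpdfstring{$\cD$}{D}-condition}

Let $(M^n,g_\tau)_{\tau\in I}$ be a smooth family of metrics on a closed connected manifold. The parameter $\tau$ is a backward time and ranges over a nondegenerate interval $I$. Write $\partial_\tau g=2\cS$ and $S=\tr\cS$. For a tangent vector $X$, Buzano \cite{Mul10} considered
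\[
\cD(X)=-\partial_\tau S-\Delta S-2|\cS|^2+\La4\div\cS-2\nabla S,X\Ra+2(\Ric-\cS)(X,X).
\]
We write $\cD\ge0$ if this is nonnegative for all $X$ at all times. On a Ricci flow $\cD=0$, and on a static manifold $\cD=2\Ric$. Buzano proved that $\cD\geq0$ suffices for the monotonicity of the reduced volume, and Huang \cite{Hua10} that it suffices for Topping's contraction.

\subsection{Main results}

To handle the three costs together, fix a \emph{positive affine} function $\theta$ on $I$. Set
\[
\kappa=\theta',\qquad w=\sqrt\theta,\qquad z=\text{a primitive of }1/w .
\]
Then $dw/dz=\kappa/2$, so $w$ is an affine function of $z$. For $\sigma<\tau$ let $L^{\sigma,\tau}(x,y)$ be the infimum of
\[
\cL(\gamma)=\frac12\int_\sigma^\tau w(\eta)\big(|\dot\gamma|_\eta^2+S_\eta(\gamma)\big)\,d\eta
\]
over smooth curves from $x$ to $y$. The choices $\theta=1$, $\theta=\tau$ and $\theta=T-\tau$ give the costs $L_0$, $L_-$ and $L_+$ of \cite[Sec.~2.2]{FH25}. Let $W^{\sigma,\tau}(\mu,\nu)$ be the minimum of $\int L^{\sigma,\tau}d\pi$ over all couplings $\pi$ of $\mu,\nu\in\cP(M)$, and put
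\[
W^{\tau,\sigma}(\nu,\mu)=W^{\sigma,\tau}(\mu,\nu),\qquad W^{\sigma,\sigma}(\mu,\mu)=0,\qquad \tW^{\sigma,\tau}=|z(\tau)-z(\sigma)|\,W^{\sigma,\tau}.
\]
The entropy is $\cE_\tau(\mu)=\int\rho\ln\rho\,dV_\tau$ if $\mu=\rho\,dV_\tau$, and $+\infty$ otherwise. We also set
\[
\cN_\tau(\mu)=\cE_\tau(\mu)+n\ln w(\tau),\qquad Q^a_\tau(v)=|\nabla v|_\tau^2-2a\Delta_\tau v-a^2S_\tau\quad(a\in\R).
\]
The heat flow $P_{\sigma,\tau}$, its adjoint $\hat P_{\sigma,\tau}$ and $W$-geodesics are recalled in Section \ref{s:prelim}. The symbol $\partial^+$ denotes the upper right Dini derivative.

\begin{thm}[Flaim--Hupp]\label{thm:main}
The following are equivalent, where all times range over $I$.
\begin{enumerate}
\item $\cD\ge0$.
\item \textbf{Bochner inequality}: for all smooth $v$ and all $\sigma<\tau$,
\begin{equation}\label{B}\tag{B}
(\partial_\sigma+\Delta_\sigma)\,Q^{\theta(\sigma)}_\sigma(P_{\sigma,\tau}v)\ge-\frac n2\kappa^2 .
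\end{equation}
\item \textbf{Gradient estimate}: for all smooth $v$ and all $\sigma<\tau$,
\begin{equation}\label{GE}\tag{GE}
Q^{\theta(\sigma)}_\sigma(P_{\sigma,\tau}v)\le P_{\sigma,\tau}Q^{\theta(\tau)}_\tau(v)+\frac n2\kappa^2(\tau-\sigma).
\end{equation}
\item \textbf{Wasserstein contraction}: for all $\mu,\nu\in\cP(M)$, $\sigma<\tau$ and $\lambda>0$ such that $\bar\sigma=\sigma+\lambda\theta(\sigma)$ and $\bar\tau=\tau+\lambda\theta(\tau)$ lie in $I$,
\begin{equation}\label{WC}\tag{WC}
\tW^{\bar\sigma,\bar\tau}(\hat P_{\sigma,\bar\sigma}\mu,\hat P_{\tau,\bar\tau}\nu)\le\tW^{\sigma,\tau}(\mu,\nu)+n\lambda\big(w(\tau)-w(\sigma)\big)^2 .
\end{equation}
\item \textbf{Entropy convexity}: for all $\sigma<\tau$ and $\mu_\sigma,\mu_\tau\in\cP(M)$, along some (equivalently, every) $W$-geodesic $(\mu_\eta)_{\eta\in[\sigma,\tau]}$ joining them, the $(-\infty,+\infty]$-valued function
\begin{equation}\label{EC}\tag{EC}
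K(\eta)=w(\eta)\,\cN_\eta(\mu_\eta)+W^{\sigma,\eta}(\mu_\sigma,\mu_\eta)\quad\text{is convex in the variable }z(\eta).
\end{equation}
\item \textbf{EVI}: for all $\sigma\ne\tau$ with $\tau<\sup I$, and all $\mu,\nu\in\cP(M)$ with $\cE_\sigma(\mu)<\infty$,
\begin{equation}\label{EVI}\tag{EVI}
w(\tau)\,\partial^+_\eta\big|_{\eta=\tau}\tW^{\sigma,\eta}(\mu,\hat P_{\tau,\eta}\nu)\le w(\sigma)\big(\cN_\sigma(\mu)-\cN_\tau(\nu)\big)+n\big(w(\tau)-w(\sigma)\big).
\end{equation}
\end{enumerate}
\end{thm}

For $\cE_\sigma(\mu)=\infty$ the last inequality has no content. By the product rule it is equivalent to the pair
\begin{equation}\label{EVI2}
w(\tau)\,\partial^+_\eta\big|_{\eta=\tau}W^{\sigma,\eta}(\mu,\hat P_{\tau,\eta}\nu)\le\frac{w(\sigma)\big(\cN_\sigma(\mu)-\cN_\tau(\nu)\big)\mp W^{\sigma,\tau}(\mu,\nu)}{|z(\tau)-z(\sigma)|}\pm\frac{n\kappa}2 ,
\end{equation}
with the upper signs if $\sigma<\tau$ and the lower signs if $\sigma>\tau$. Since $\nu$ and $\tau$ are arbitrary, the semigroup property shows that it makes no difference whether this is required at the initial time of the flow or all along it. The statements of \cite{FH25} are recovered as follows.
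\begin{itemize}
\item For $\theta=1$ we have $\kappa=0$, $z=\tau$ and $\cN=\cE$. In the forward time $t=T-\tau$ we obtain \cite[Thm.~1.4]{FH25}, with flow time $\lambda$. For \eqref{EC}, use that $W^{\sigma,\eta}(\mu_\sigma,\mu_\eta)=\mathrm{const}-W^{\eta,\tau}(\mu_\eta,\mu_\tau)$.
\item For $\theta=\tau$ we have $\kappa=1$ and $z=2\sqrt\tau$, and we obtain \cite[Thm.~1.5]{FH25}. The flow factor is $1+\lambda$, the cost $\tW$ is $2W_{\tilde L_-}$, and the two EVIs are \eqref{EVI2} multiplied by $\sqrt\tau$. A chord inequality for $K$ in the variable $\sqrt\eta$, divided by the intermediate value of $\sqrt\eta$, is the chord inequality for
\[
\eta^{-1/2}K(\eta)=\cE_\eta(\mu_\eta)+\tfrac n2\ln\eta+\eta^{-1/2}W^{\sigma,\eta}(\mu_\sigma,\mu_\eta)
\]
in the variable $\eta^{-1/2}$.
\item For $\theta=T-\tau$, the same substitutions give the $L_+$ theorem of \cite[Sec.~4.5]{FH25}.
\end{itemize}

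The key step is to make the parametrization of time a free variable. A \emph{clock} is any smooth map $\alpha:[0,1]\to I$, not necessarily monotone. It assigns to a curve $\gamma:[0,1]\to M$ the action
\[
\cA_\alpha(\gamma)=\frac12\int_0^1\big(|\gamma'|^2_{\alpha(r)}+\alpha'(r)^2S_{\alpha(r)}(\gamma)\big)\,dr ,
\]
which is the energy of $(\gamma,\alpha)$ for the quadratic form $g+S\,d\tau^2$ on space-time. Let $A_\alpha(x,y)$ be the infimum of $\cA_\alpha$ over smooth curves from $x$ to $y$, and let $C_\alpha(\mu,\nu)$ be the optimal transport cost associated with $A_\alpha$.

\begin{thm}\label{thm:clocks}
Assume $\cD\ge0$. Let $\alpha,\beta$ be clocks with values in a compact interval $J\subseteq I$, with $h=\beta-\alpha>0$ on $(0,1]$, and let $\Lambda=\max_{M\times J}|S|$. Let $\mu_0,\mu_1\in\cP(M)$ and $\nu_i=\hat P_{\alpha(i),\beta(i)}\mu_i$. If $h(0)=0$, assume that $\mu_0$ has finite entropy. Then for every $c\in\R$
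\begin{equation}\label{eq:clocks}
C_\beta(\nu_0,\nu_1)+c\big(\cE_{\beta(1)}(\nu_1)-\cE_{\beta(0)}(\nu_0)\big)\le C_\alpha(\mu_0,\mu_1)+\frac n4\int_0^1\frac{(h'-c)^2}{h}\,dr+\frac\Lambda2c^2 .
\end{equation}
\end{thm}

The choice $c=0$ will give \eqref{WC}. The choice $h(0)=0$, $c=h'(0)$ will give \eqref{EVI}.

\subsection{Comparison with earlier work}

We comment on what changes with respect to \cite{FH25}, and on where the ingredients come from.
\begin{enumerate}
\item The equivalence of the first three conditions was already short. We reproduce the argument of \cite{FH25}, a Bakry--\'Emery interpolation \cite{BE85}, keeping the coefficient $a$ free. A version of the resulting estimate \eqref{eq:GEab} appears in \cite[Sec.~4.2]{FH25}.

\item In \cite{FH25} the contraction and the EVIs are proved by separate arguments, for each cost in turn. The contraction comes from Kuwada's duality \cite{Kuw10}. The EVIs come from action-entropy estimates modeled on \cite{AGS15}. These arguments rely on Kantorovich potentials, on the regularity of the Hopf--Lax semigroup, on dynamic transport plans and on a smoothing lemma for geodesics. Theorem \ref{thm:clocks} replaces all of this with one computation on smooth functions.

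That computation belongs to the Eulerian method of Otto--Westdickenberg \cite{OW05} and Daneri--Savar\'e \cite{DS08}, which Lott \cite{Lot09} applied to Ricci flows. Flowing a curve for a time that varies along it is the idea of \cite{DS08}. A test function of the form $\phi+c\ln\rho$ is used in \cite{AGS15,FH25}, where $\phi$ is a Hopf--Lax evolution. Here $\phi$ is the velocity potential of moving heat kernels, an object studied in \cite{GM14}. Static relatives of \eqref{eq:clocks} can be found in \cite{MTV20} and, with a dimensional term, in \cite{BGG14,EKS15,Kuw15}.

\item The passage from EVI to convexity is the argument of \cite{DS08}, as it is in \cite{FH25}.

\item To return from convexity, \cite{FH25} differentiates the entropy along the nonsmooth geodesic between arbitrary smooth measures. This requires Topping's one-sided estimates \cite{Top09} and Alexandrov's theorem. We test only on short smooth geodesics, as is customary in the static case \cite{OV00,vRS05}. The second derivative of $K$ along them is read off from the Bochner identity; for Ricci flows it was computed in \cite{Lot09}. The same smooth potentials give $\eqref{WC}\Rightarrow\eqref{GE}$, by a Taylor expansion like the one in \cite[Sec.~4]{BGL15}.
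\end{enumerate}
Flaim and Hupp chose their methods with singular spaces in mind. The present proof makes full use of the smoothness assumed in their theorems, and we make no claim beyond that setting.

\subsection{Organization of the paper}

After the preliminaries of Section \ref{s:prelim}, Theorem \ref{thm:main} is proved through the following implications.
\begin{itemize}
\item Section \ref{s:bochner}: $\cD\ge0\iff\eqref{B}\iff\eqref{GE}$.
\item Section \ref{s:forward}: Theorem \ref{thm:clocks}, then $\cD\ge0\implies\eqref{WC},\eqref{EVI}$, and $\eqref{EVI}\implies\eqref{EC}$ along every geodesic.
\item Section \ref{s:converse}: $\eqref{WC}\implies\eqref{GE}$, and \eqref{EC} along some geodesic $\implies\cD\ge0$.
\end{itemize}
The converse implications use interior times only, so it does not matter whether the endpoints of $I$ are admitted in the conditions. A routine continuity lemma is proved in Appendix \ref{app}.

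\section{Preliminaries}\label{s:prelim}

\subsection{Heat flow and entropy}

Write $\Box=\partial_\tau+\Delta_\tau$. For $\sigma\le\tau$, the function $P_{\sigma,\tau}f$ is the value at time $\sigma$ of the solution of $\Box v=0$ with $v_\tau=f$. We use the standard facts that, for smooth $f$, it is smooth on $\{\sigma\le\tau\}\times M$ with
\begin{equation}\label{eq:P}
\partial_\sigma P_{\sigma,\tau}f=-\Delta_\sigma P_{\sigma,\tau}f,\qquad\partial_\tau P_{\sigma,\tau}f=P_{\sigma,\tau}\Delta_\tau f,
\end{equation}
and that $P_{\sigma,\tau}f(x)=\int p_{\sigma,\tau}(x,y)f(y)\,dV_\tau(y)$ for a Markov kernel $p$ which is positive and jointly smooth for $\sigma<\tau$. The adjoint flow on measures is defined by $\int f\,d\hat P_{\sigma,\tau}\mu=\int P_{\sigma,\tau}f\,d\mu$. Since $\partial_\tau dV=S\,dV$, its density solves $\partial_\tau\rho=\Delta\rho-S\rho$.

Let $\nu_r=\rho_r\,dV_{\beta(r)}$ be probability measures, where $\beta$ and $\rho>0$ are smooth. The flow of a smooth field $\nabla\phi_r$ transports the measures $\nu_r$ into one another if and only if
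\begin{equation}\label{eq:CE}
\partial_r\rho+\beta'S\rho=-\div(\rho\nabla\phi),\qquad\text{that is,}\qquad\frac d{dr}\int f\,d\nu_r=\int\La\nabla f,\nabla\phi_r\Ra\,d\nu_r\quad\forall f\in C^\infty(M).
\end{equation}
Here all operators refer to $g_{\beta(r)}$. In this case $\int\partial_r\ln\rho\,d\nu_r=-\beta'\int S\,d\nu_r$, and therefore
\begin{equation}\label{eq:dE}
\frac d{dr}\cE_{\beta(r)}(\nu_r)=\int\big(\La\nabla\ln\rho,\nabla\phi\Ra-\beta'S\big)\,d\nu_r=-\int(\Delta\phi+\beta'S)\,d\nu_r .
\end{equation}

\subsection{Clocks and the \texorpdfstring{$L$}{L} distance}

Let $\sigma\ne\tau$, in either order, and $\ell=z(\tau)-z(\sigma)$. The \emph{standard clock} from $\sigma$ to $\tau$ is defined by $z(\alpha(r))=z(\sigma)+\ell r$. Then $w(\alpha(r))$ is affine in $r$ and $\alpha'=\ell\,w(\alpha)$, so $\alpha$ is a polynomial of degree at most two. The substitution $\eta=\alpha(r)$ turns $\cA_\alpha$ into $|\ell|\,\cL$. Hence
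\begin{equation}\label{eq:standard}
C_\alpha=\tW^{\sigma,\tau}\qquad\text{for the standard clock $\alpha$ from $\sigma$ to $\tau$.}
\end{equation}

In the situation of \eqref{WC}, the number $1+\lambda\kappa=\theta(\bar\sigma)/\theta(\sigma)$ is positive; call its square root $q$. The clock $\beta=\alpha+\lambda\theta(\alpha)$ satisfies $w(\beta)=q\,w(\alpha)$ and $\beta'=q^2\alpha'=q\ell\,w(\beta)$. So $\beta$ is the standard clock from $\bar\sigma$ to $\bar\tau$, and $z(\bar\tau)-z(\bar\sigma)=q\ell$. Dividing by $\ell$, we may rewrite \eqref{WC} as
\begin{equation}\label{WC2}
q\,W^{\bar\sigma,\bar\tau}(\hat P_{\sigma,\bar\sigma}\mu,\hat P_{\tau,\bar\tau}\nu)\le W^{\sigma,\tau}(\mu,\nu)+\frac n4\lambda\kappa^2\big(z(\tau)-z(\sigma)\big).
\end{equation}

\subsection{Optimal transport}

Concatenating curves and gluing couplings gives, for $\eta_0<\eta<\eta_1$ and any three measures, the triangle inequality
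\begin{equation}\label{eq:triangle}
W^{\eta_0,\eta_1}(\mu_{\eta_0},\mu_{\eta_1})\le W^{\eta_0,\eta}(\mu_{\eta_0},\mu_\eta)+W^{\eta,\eta_1}(\mu_\eta,\mu_{\eta_1}).
\end{equation}
A family $(\mu_\eta)_{\eta\in[\sigma,\tau]}$ is a \emph{$W$-geodesic}, or displacement interpolation, if equality holds for all triples of times. Any two probability measures are joined by one \cite[Thm.~7.21, Cor.~7.22]{Vil09}. We need this fact only to know that ``every'' implies ``some'' in \eqref{EC}.

We give clocks the $C^1$ topology and $\cP(M)$ the weak topology. The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:cont}
\begin{enumerate}
\item[(a)] $A_\alpha(x,y)$ is continuous in $(\alpha,x,y)$. The cost $C_\alpha(\mu,\nu)$ is continuous in $\alpha$ and lower semicontinuous in $(\alpha,\mu,\nu)$.
\item[(b)] For fixed $\mu\in\cP(M)$, both $\hat P_{\sigma,\tau}\mu$ and $\cE_\tau(\hat P_{\sigma,\tau}\mu)\in(-\infty,+\infty]$ are continuous on $\{\sigma\le\tau\}$.
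\end{enumerate}
\end{lem}

\section{The Bochner formula and gradient estimates}\label{s:bochner}

Put $\cD_a(X)=a^2\cD(X/a)$. This is a polynomial in $(a,X)$, so it is defined for all real $a$, and it is nonnegative if $\cD\ge0$.

\begin{lem}\label{lem:bochner}
Let $v=v_\tau(x)$ and $a=a(\tau)$ be smooth, and let $H=\Hess v+a\cS$. Then
\begin{equation}\label{eq:bochner}
\Box Q^a(v)=2|H|^2-2\dot a\tr H+\cD_a(\nabla v)+2\La\nabla v,\nabla\Box v\Ra-2a\Delta\Box v .
\end{equation}
\end{lem}

\begin{proof}
Bochner's formula and the variation formulas for $g^{-1}$ and $\Delta$ give
\begin{align*}
\Box|\nabla v|^2&=2|\Hess v|^2+2(\Ric-\cS)(\nabla v,\nabla v)+2\La\nabla v,\nabla\Box v\Ra,\\
\Box(-2a\Delta v)&=4a\La\cS,\Hess v\Ra+a\La4\div\cS-2\nabla S,\nabla v\Ra-2\dot a\Delta v-2a\Delta\Box v,\\
\Box(-a^2S)&=2a^2|\cS|^2-a^2\big(\partial_\tau S+\Delta S+2|\cS|^2\big)-2a\dot aS .
\end{align*}
Add the three lines.
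\end{proof}

\begin{prop}\label{prop:GE}
The conditions $\cD\ge0$, \eqref{B} and \eqref{GE} are equivalent. They imply, for all smooth $v$, all $\sigma<\tau$ and all $a,b\in\R$,
\begin{equation}\label{eq:GEab}
Q^a_\sigma(P_{\sigma,\tau}v)\le P_{\sigma,\tau}Q^b_\tau(v)+\frac n2\,\frac{(b-a)^2}{\tau-\sigma}.
\end{equation}
\end{prop}

\begin{proof}
Let $v_\eta=P_{\eta,\tau}v$, let $m(\eta)$ be any affine function, and let $F_\eta=Q_\eta^{m(\eta)}(v_\eta)$. By \eqref{eq:bochner} and \eqref{eq:P},
\[
\Box F+\frac n2\dot m^2=2\Big|\Hess v+m\cS-\frac{\dot m}2g\Big|^2+\cD_m(\nabla v),\qquad P_{\sigma,\tau}F_\tau-F_\sigma=\int_\sigma^\tau P_{\sigma,\eta}(\Box F)_\eta\,d\eta .
\]
Take $m=\theta$. The first identity shows that $\cD\ge0$ implies \eqref{B}. Conversely, at a given point and time $\tau>\inf I$, we can choose $v$ with any prescribed gradient and with the Hessian for which the square vanishes. Letting $\sigma\uparrow\tau$ in \eqref{B} gives $\cD\ge0$ there, and then on all of $I$ by continuity.

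The second identity shows that \eqref{B} implies \eqref{GE}. For the converse, apply \eqref{GE} and this identity on $[\sigma,\sigma+\eps]$ with datum $v_{\sigma+\eps}$, divide by $\eps$, and let $\eps\downarrow0$.

Finally, \eqref{eq:GEab} follows from the two identities with $m(\sigma)=a$ and $m(\tau)=b$.
\end{proof}

\section{From the \texorpdfstring{$\cD$}{D}-condition to the transport inequalities}\label{s:forward}

\subsection{The inequality for two clocks}

\begin{proof}[Proof of Theorem \ref{thm:clocks}]
In the first two steps we assume $h>0$ on all of $[0,1]$.

\emph{Step 1: finitely many particles.} Take smooth curves $\gamma_1,\dots,\gamma_N:[0,1]\to M$ and positive weights $m_j$ with sum one. Set
\[
\nu_r=\rho_r\,dV_{\beta(r)}=\sum_jm_j\,\hat P_{\alpha(r),\beta(r)}\delta_{\gamma_j(r)},\qquad e(r)=\frac12\sum_jm_j\big(|\gamma_j'|_\alpha^2+\alpha'^2S_\alpha(\gamma_j)\big).
\]
The density $\rho$ is a finite sum of heat kernels, so it is smooth and positive on $[0,1]\times M$. The first equation in \eqref{eq:CE} is then an elliptic equation for $\phi_r$, and its left-hand side has integral $\frac d{dr}\nu_r(M)=0$. It therefore has a unique solution of mean zero, which is smooth in $(r,x)$. The flow lines of $\nabla\phi$ carry $\nu_0$ to $\nu_r$, so
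\begin{equation}\label{eq:BB}
C_\beta(\nu_0,\nu_1)\le\int_0^1\bar e(r)\,dr,\qquad\bar e(r)=\frac12\int\big(|\nabla\phi|^2+\beta'^2S\big)\,d\nu_r .
\end{equation}

We now compare $\bar e$ with $e$. Fix $f\in C^\infty(M)$ and write $P=P_{\alpha(r),\beta(r)}$. We use \eqref{eq:P}, then Young's inequality, and then \eqref{eq:GEab} with $a=\alpha'$ and $b=\beta'-c$. Along each curve $\gamma=\gamma_j$ this gives
\begin{align*}
\frac d{dr}Pf(\gamma)&=\La\nabla Pf,\gamma'\Ra-\alpha'\Delta Pf+\beta'P\Delta f\\
&\le\frac12\big(|\gamma'|^2+\alpha'^2S_\alpha\big)+\frac12Q_\alpha^{\alpha'}(Pf)+\beta'P\Delta f\\
&\le\frac12\big(|\gamma'|^2+\alpha'^2S_\alpha\big)+P\Big(\frac12|\nabla f|^2+c\Delta f-\frac12(\beta'-c)^2S_\beta\Big)+\frac n4\frac{(h'-c)^2}h .
\end{align*}
Sum with the weights $m_j$. The left-hand side becomes $\frac d{dr}\int f\,d\nu_r=\int\La\nabla f,\nabla\phi\Ra\,d\nu_r$. Since $\int\Delta f\,d\nu_r=-\int\La\nabla f,\nabla\ln\rho\Ra\,d\nu_r$, we obtain
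\[
\int\Big(\La\nabla f,\nabla\phi+c\nabla\ln\rho\Ra-\frac12|\nabla f|^2+\frac12(\beta'-c)^2S\Big)\,d\nu_r\le e+\frac n4\frac{(h'-c)^2}h .
\]
This holds for every $r$ and every $f$. For a given $r$ choose $f=\phi_r+c\ln\rho_r$. By \eqref{eq:dE} the left-hand side is then
\[
\frac12\int\big(|\nabla\phi+c\nabla\ln\rho|^2+(\beta'-c)^2S\big)\,d\nu_r=\bar e+c\,\frac d{dr}\cE_{\beta(r)}(\nu_r)+\frac{c^2}2\int\big(|\nabla\ln\rho|^2+S\big)\,d\nu_r .
\]
The last term is at least $-\Lambda c^2/2$. Integrating in $r$ and using \eqref{eq:BB}, we get \eqref{eq:clocks} for $\mu_i=\sum_jm_j\delta_{\gamma_j(i)}$, with $\sum_jm_j\cA_\alpha(\gamma_j)$ in place of $C_\alpha(\mu_0,\mu_1)$.

\emph{Step 2: arbitrary measures.} Approximate an optimal coupling for $C_\alpha(\mu_0,\mu_1)$ weakly by finitely supported probability measures $\pi^k$ on $M\times M$. Join each pair $(x,y)$ in the support of $\pi^k$ by a smooth curve of action at most $A_\alpha(x,y)+1/k$, and apply Step 1. The total action tends to $C_\alpha(\mu_0,\mu_1)$, because $A_\alpha$ is continuous. The marginals of $\pi^k$ converge weakly to $\mu_0$ and $\mu_1$. As $h>0$, the densities of their heat flows converge uniformly to those of $\nu_0$ and $\nu_1$, so the entropies converge. Lower semicontinuity of $C_\beta$ gives \eqref{eq:clocks}.

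\emph{Step 3: the case $h(0)=0$.} For $0<\delta<1$ apply Step 2 to the clocks $(1-\delta)\alpha+\delta\min J$ and $(1-\delta)\beta+\delta\max J$, with the constant $(1-\delta)c$. The difference of these clocks is $(1-\delta)h+\delta|J|>0$, and the integrand in \eqref{eq:clocks} does not increase. Let $\delta\downarrow0$ and use Lemma \ref{lem:cont}.
\end{proof}

\subsection{Wasserstein contraction and EVI}

\begin{prop}\label{prop:WCEVI}
If $\cD\ge0$, then \eqref{WC} and \eqref{EVI} hold.
\end{prop}

\begin{proof}
Let $\alpha$ be the standard clock from $\sigma$ to $\tau$. We apply Theorem \ref{thm:clocks} with $\mu_0=\mu$ and $\mu_1=\nu$, and identify the costs by \eqref{eq:standard}.

For \eqref{WC}, take $c=0$ and $\beta=\alpha+\lambda\theta(\alpha)$, the standard clock from $\bar\sigma$ to $\bar\tau$. Then $\sqrt h=\sqrt\lambda\,w(\alpha)$ is affine in $r$, so
\[
\frac n4\int_0^1\frac{h'^2}h\,dr=n\int_0^1\big((\sqrt h)'\big)^2dr=n\lambda\big(w(\tau)-w(\sigma)\big)^2 .
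\]

For \eqref{EVI}, let $\beta$ be the standard clock from $\sigma$ to $\tau+\eps$, with $\eps>0$ small. Then $h$ is a polynomial of degree at most two with $h(0)=0$, $h(1)=\eps$ and $h'(0)=\eps k$, where
\[
k=w(\sigma)\,\frac{z(\tau+\eps)-z(\tau)}\eps>0 .
\]
Hence $h(r)=\eps r\,(k+(1-k)r)$, which is positive on $(0,1]$. With $c=\eps k$ we find
\[
\frac14\int_0^1\frac{(h'-c)^2}h\,dr=\eps\int_0^1\frac{(1-k)^2r}{k+(1-k)r}\,dr=\eps\,(k\ln k-k+1),
\]
and \eqref{eq:clocks} reads
\[
\frac{\tW^{\sigma,\tau+\eps}(\mu,\hat P_{\tau,\tau+\eps}\nu)-\tW^{\sigma,\tau}(\mu,\nu)}\eps\le k\Big(\cE_\sigma(\mu)-\cE_{\tau+\eps}(\hat P_{\tau,\tau+\eps}\nu)+n\ln k\Big)+n(1-k)+\frac\Lambda2k^2\eps .
\]
As $\eps\downarrow0$ we have $k\to w(\sigma)/w(\tau)$, and the second entropy tends to $\cE_\tau(\nu)$ by Lemma \ref{lem:cont}. Multiplying the limit by $w(\tau)$ gives \eqref{EVI}.
\end{proof}

\begin{rmk}
For two affine clocks with $h>0$ and $c=0$, the error term in \eqref{eq:clocks} is $\frac n4(h(1)-h(0))\ln\frac{h(1)}{h(0)}$. This is the $L_0$ contraction for unrelated times of \cite[Sec.~6]{FH25}.
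\end{rmk}

\subsection{From EVI to entropy convexity}

\begin{prop}\label{prop:EC}
If \eqref{EVI} holds, then \eqref{EC} holds along every $W$-geodesic.
\end{prop}

\begin{proof}
Fix $\eta_0<\eta<\eta_1$ in $[\sigma,\tau]$. Let $w_i,\cN_i$ be the values of $w$ and of $\cN$ along the geodesic at time $\eta_i$, and let $w,\cN$ be their values at time $\eta$. Put $\ell_i=|z(\eta_i)-z(\eta)|$ and $W_i=W^{\eta_i,\eta}(\mu_{\eta_i},\mu_\eta)$. We may assume $\cN_0,\cN_1<\infty$, since otherwise the chord inequality is trivial. By \eqref{eq:triangle}, the function
\[
[\eta,\eta_1)\ni\zeta\mapsto W^{\eta_0,\zeta}(\mu_{\eta_0},\hat P_{\eta,\zeta}\mu_\eta)+W^{\eta_1,\zeta}(\mu_{\eta_1},\hat P_{\eta,\zeta}\mu_\eta)
\]
has a minimum at $\zeta=\eta$. Bound the Dini derivatives of its two terms by \eqref{EVI2}. The constants $\pm n\kappa/2$ cancel, and
\[
0\le\frac{w_0(\cN_0-\cN)-W_0}{\ell_0}+\frac{w_1(\cN_1-\cN)+W_1}{\ell_1}.
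\]
In particular $\cN<\infty$. Since $w$ is affine in $z$, we have $w_0/\ell_0+w_1/\ell_1=w/\ell_0+w/\ell_1$. The inequality therefore says
\[
0\le\frac{K(\eta_0)-K(\eta)}{\ell_0}+\frac{K(\eta_1)-K(\eta)}{\ell_1},
\]
which is the chord inequality for $K$ in the variable $z$.
\end{proof}

\section{From the transport inequalities to the \texorpdfstring{$\cD$}{D}-condition}\label{s:converse}

\subsection{Classical solutions of the Hamilton--Jacobi equation}

Write $\partial_z=w\,\partial_\eta$. Prescribe a smooth function on $M$ at an interior time of $I$. Since $M$ is closed, the method of characteristics \cite[Sec.~3.2]{Eva98} extends it, for a short time, to a smooth solution of
\begin{equation}\label{eq:HJ}
\partial_z\phi+\frac12|\nabla\phi|^2=\frac12w^2S,\qquad\text{equivalently}\qquad\Box\phi=-\frac1{2w}Q^w(\phi).
\end{equation}
Let $[\eta_0,\eta_1]$ lie in the interval of existence. Every curve $\gamma:[\eta_0,\eta_1]\to M$ satisfies
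\begin{equation}\label{eq:calib}
\cL(\gamma)=\frac12\int\big(|\partial_z\gamma|^2+w^2S\big)\,dz=\phi_{\eta_1}(\gamma(\eta_1))-\phi_{\eta_0}(\gamma(\eta_0))+\frac12\int|\partial_z\gamma-\nabla\phi|^2\,dz .
\end{equation}
Dropping the last term and integrating against a coupling, we get
\begin{equation}\label{eq:lower}
W^{\eta_0,\eta_1}(\mu,\nu)\ge\int\phi_{\eta_1}\,d\nu-\int\phi_{\eta_0}\,d\mu\qquad\text{for all }\mu,\nu\in\cP(M).
\end{equation}

\subsection{From WC to GE}

\begin{prop}
\eqref{WC} implies \eqref{GE}.
\end{prop}

\begin{proof}
By continuity it suffices to prove \eqref{GE} between interior times $\sigma<\bar\sigma$. Put $a=\theta(\sigma)$, $b=\theta(\bar\sigma)$, $\lambda=(\bar\sigma-\sigma)/a$ and $P=P_{\sigma,\bar\sigma}$. For $\tau$ slightly larger than $\sigma$ let $\bar\tau=\tau+\lambda\theta(\tau)$, so that $d\bar\tau/d\tau=q^2=b/a$. Let $\phi$ solve \eqref{eq:HJ} with $\phi_{\bar\sigma}=v/\sqrt b$. At time $\bar\sigma$ we then have $\Box\phi=-Q^b_{\bar\sigma}(v)/(2b^{3/2})$.

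Let $\gamma$ be a smooth curve. Apply \eqref{WC2} to $\delta_{\gamma(\sigma)}$ and $\delta_{\gamma(\tau)}$, and bound its left-hand side from below by \eqref{eq:lower}:
\[
q\Big(P_{\tau,\bar\tau}\phi_{\bar\tau}(\gamma(\tau))-P\phi_{\bar\sigma}(\gamma(\sigma))\Big)\le\cL(\gamma|_{[\sigma,\tau]})+\frac n4\lambda\kappa^2\big(z(\tau)-z(\sigma)\big).
\]
Both sides vanish at $\tau=\sigma$. Differentiate there using \eqref{eq:P}, and multiply by $2a^{3/2}$. At the point $\gamma(\sigma)$ this gives
\[
2a\La\nabla Pv,\dot\gamma\Ra-2a\Delta Pv-PQ^b_{\bar\sigma}(v)\le a^2|\dot\gamma|^2+a^2S_\sigma+\frac n2\kappa^2(\bar\sigma-\sigma).
\]
The point $\gamma(\sigma)$ is arbitrary, and the choice $\dot\gamma(\sigma)=\nabla Pv/a$ yields \eqref{GE}.
\end{proof}

\subsection{From entropy convexity to the \texorpdfstring{$\cD$}{D}-condition}

\begin{prop}\label{prop:ECtoD}
If any two measures, at any two times, are joined by some $W$-geodesic satisfying \eqref{EC}, then $\cD\ge0$.
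\end{prop}

\begin{proof}
Fix an interior time $\sigma$, a smooth function $v$, and a probability measure $\mu_\sigma$ with smooth positive density. For $\tau>\sigma$ close to $\sigma$, let $\phi$ solve \eqref{eq:HJ} on $[\sigma,\tau]$ with $\phi_\sigma=v$. Define diffeomorphisms $X_\eta$ by $\partial_zX=\nabla\phi(X)$ and $X_\sigma=\mathrm{id}$, and set $\mu_\eta=(X_\eta)_\#\mu_\sigma$.

\emph{Step 1: there is no other geodesic from $\mu_\sigma$ to $\mu_\tau$.} The last term of \eqref{eq:calib} vanishes on the flow lines of $X$. Together with \eqref{eq:lower}, this shows
\begin{equation}\label{eq:Wphi}
W^{\sigma,\eta}(\mu_\sigma,\mu_\eta)=\int\phi_\eta\,d\mu_\eta-\int\phi_\sigma\,d\mu_\sigma,\qquad\eta\in[\sigma,\tau].
\end{equation}
Fix $\eta\in(\sigma,\tau)$, and let $d$ be the distance of $g_\sigma$. If $\gamma:[\sigma,\eta]\to M$ joins $x$ to $y$, then $\zeta\mapsto X_\eta X_\zeta^{-1}\gamma(\zeta)$ joins $X_\eta(x)$ to $y$, with speed at most a constant times $|\partial_z\gamma-\nabla\phi|$. By \eqref{eq:calib} and Cauchy--Schwarz there is $\eps>0$ such that
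\[
L^{\sigma,\eta}(x,y)\ge\phi_\eta(y)-\phi_\sigma(x)+\eps\,d^2(X_\eta(x),y)\qquad\text{for all }x,y\in M.
\]
Let $\nu\in\cP(M)$, and let $\pi$ be optimal for $W^{\sigma,\eta}(\mu_\sigma,\nu)$. The last inequality, \eqref{eq:lower} on $[\eta,\tau]$, and \eqref{eq:Wphi} at time $\tau$ give
\[
W^{\sigma,\eta}(\mu_\sigma,\nu)+W^{\eta,\tau}(\nu,\mu_\tau)\ge W^{\sigma,\tau}(\mu_\sigma,\mu_\tau)+\eps\int d^2(X_\eta(x),y)\,d\pi(x,y).
\]
If $\nu$ is the time-$\eta$ point of a geodesic from $\mu_\sigma$ to $\mu_\tau$, the integral must vanish, and so $\nu=\mu_\eta$. The hypothesis therefore says that $K$ is convex in $z$ along $(\mu_\eta)$.

\emph{Step 2: the second derivative of $K$.} Write $Q=Q^w(\phi)$ and $H=\Hess\phi+w\cS$, and recall that $\partial_zw=\kappa/2$. By \eqref{eq:dE}, with $r=z$ and $\beta'=w$, and by \eqref{eq:HJ},
\[
\partial_z\cN_\eta(\mu_\eta)=\frac{n\kappa}{2w}-\int\tr H\,d\mu_\eta,\qquad\partial_z\int\phi\,d\mu_\eta=\frac12\int\big(|\nabla\phi|^2+w^2S\big)\,d\mu_\eta .
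\]
In view of \eqref{eq:Wphi}, it follows that
\[
\partial_zK=\frac\kappa2\big(\cN_\eta(\mu_\eta)+n\big)+\frac12\int Q\,d\mu_\eta .
\]
Now apply \eqref{eq:bochner} to $\phi$, with $a=w$, $\dot a=\kappa/(2w)$ and $\Box\phi=-Q/(2w)$. The term $\Delta Q$ appears on both sides and cancels. After multiplying by $w$ we are left with
\[
\partial_zQ+\La\nabla\phi,\nabla Q\Ra=2w|H|^2-\kappa\tr H+w\,\cD_w(\nabla\phi).
\]
By \eqref{eq:CE}, the integral of the left-hand side against $\mu_\eta$ is $\partial_z\int Q\,d\mu_\eta$. Hence
\[
\partial_z^2K=w\int\Big(\Big|H-\frac\kappa{2w}g\Big|^2+\frac12\cD_w(\nabla\phi)\Big)\,d\mu_\eta .
\]
By Step 1 this is nonnegative at $\eta=\sigma$. Since $\mu_\sigma$ is arbitrary, the integrand is nonnegative everywhere at time $\sigma$. At a given point, choose $v$ with any prescribed gradient and with the Hessian for which the square vanishes. This gives $\cD\ge0$ at time $\sigma$, and then on all of $I$ by continuity.
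\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rmk}
The definition of geodesic in \cite{FH25} refers to displacement interpolations, but displays equality in \eqref{eq:triangle} only for $\eta_0=\sigma$ and $\eta_1=\tau$. Convexity is then proved there as the chord inequality between these endpoints. That reading is covered as well. Proposition \ref{prop:EC} uses equality in \eqref{eq:triangle} only for the triple at hand. Proposition \ref{prop:ECtoD} needs only triples $\sigma<\eta<\tau$, because $\tau$ can be taken arbitrarily close to $\sigma$.
\end{rmk}

\appendix
\section{Continuity of the cost and of the entropy}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
We may work on a compact time interval, on which $|S|\le\Lambda$.

(a) Let $(\alpha_k,x_k,y_k)\to(\alpha,x,y)$. In charts around $x$ and $y$, multiply the constant vector fields $x_k-x$ and $y_k-y$ by fixed cutoff functions, and call the results $U_k$ and $V_k$. Let $F_r^k$ be the time-one map of $(1-r)U_k+rV_k$. For large $k$ we have $F_0^k(x)=x_k$ and $F_1^k(y)=y_k$, and $(r,p)\mapsto F^k_r(p)$ tends to $(r,p)\mapsto p$ in $C^1$. So $\gamma^k(r)=F_r^k(\gamma(r))$ defines a bijection between the curves from $x$ to $y$ and the curves from $x_k$ to $y_k$. Moreover
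\[
|\cA_{\alpha_k}(\gamma^k)-\cA_\alpha(\gamma)|\le\eps_k\Big(1+\frac12\int_0^1|\gamma'|_\alpha^2\,dr\Big)\le\eps_k\big(C+\cA_\alpha(\gamma)\big),
\]
where $\eps_k\to0$ and $C$ do not depend on $\gamma$. Taking infima gives $A_{\alpha_k}(x_k,y_k)\to A_\alpha(x,y)$.

By compactness $A_{\alpha_k}\to A_\alpha$ uniformly on $M\times M$, so $C_{\alpha_k}\to C_\alpha$ uniformly. Lower semicontinuity follows by passing to a weakly convergent subsequence of optimal couplings.

(b) On $\{\sigma<\tau\}$ both claims follow from the smoothness of the kernel. Now let $\sigma\le\tau$ both tend to $\eta$. For smooth $f$, \eqref{eq:P} gives $\|P_{\sigma,\tau}f-f\|_\infty\le C_f(\tau-\sigma)$, so $\hat P_{\sigma,\tau}\mu\to\mu$ weakly. The functionals $\cE_\tau$ and $\cE_\eta$ differ by at most $\Lambda|\tau-\eta|$, and $\cE_\eta$ is weakly lower semicontinuous. Hence $\liminf\cE_\tau(\hat P_{\sigma,\tau}\mu)\ge\cE_\eta(\mu)$.

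For the upper bound we may assume $\sigma<\tau$ and that $\mu=\rho\,dV_\sigma$ has finite entropy. Let $\bar\rho$ and $u$ be the densities of $\hat P_{\sigma,\tau}\mu$ and $\hat P_{\sigma,\tau}(dV_\sigma)$. The maximum principle gives $u\le e^{\Lambda(\tau-\sigma)}$. Jensen's inequality for the probability measure $p_{\sigma,\tau}(\cdot,y)\,dV_\sigma/u(y)$ gives
\[
\bar\rho(y)\ln\frac{\bar\rho(y)}{u(y)}\le\int p_{\sigma,\tau}(x,y)\,\rho(x)\ln\rho(x)\,dV_\sigma(x).
\]
Integrating in $y$, we obtain $\cE_\tau(\hat P_{\sigma,\tau}\mu)\le\cE_\sigma(\mu)+\Lambda(\tau-\sigma)$. The right-hand side tends to $\cE_\eta(\mu)$.
\end{proof}

\end{document}
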